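\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\B}{\mathbf{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ez}{\mathbf{e}_z}
\newcommand{\ep}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title{When can a magnetic field have constant strength?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A magnetic field of constant strength, together with an aligned flow, is an exact Alfv\'en wave of compressible magnetohydrodynamics at any amplitude. Smooth three-dimensional examples are scarce, and it has not been known which arrangements of field lines they allow. We show that the only obstruction is a zero of the field. In a periodic box, or on any closed oriented three-manifold, every smooth solenoidal field without zeros is carried into a smooth field of any prescribed larger strength by a volume-preserving deformation that moves points arbitrarily little. In the whole space we construct smooth solitary Alfv\'en waves of exactly constant strength, with the field line topology of any localized, nowhere vanishing perturbation of a uniform field. They include switchbacks with all lines open, and waves carrying any knot or link. These waves approach the uniform field at the rate $1/r$, and we prove that no faster power is possible.
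\end{abstract}

\section{Introduction}

Alfv\'en's picture of magnetic lines of force as stretched strings, along which waves can travel \cite{alfven}, is one of the oldest ideas of plasma physics. Such waves were later found to fill the solar wind \cite{belcher}. Near the Sun they are strong enough to fold the field back on itself, forming structures known as switchbacks \cite{bale}. In these observations the direction of the field varies wildly while its strength barely changes.

Fields of this kind have a special place in the theory. If
\begin{equation}
\nabla\cdot\B=0,\qquad |\B|=\text{const}, \label{constraints}
\end{equation}
then $\B$, the velocity $\pm\B$ (in Alfv\'en units), and a uniform density and pressure form an exact steady solution of ideal compressible magnetohydrodynamics. In a moving frame this is a travelling wave of arbitrary amplitude, called a spherically polarized Alfv\'en wave \cite{goldstein,barneshollweg}.

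The constraints (\ref{constraints}) have proved hard to solve. They are rigid for planar fields \cite{barnes}. Numerical constructions often develop sharp jumps \cite{roberts,valentini,squire}, and it has been argued that discontinuities are unavoidable in generic three-dimensional configurations \cite{tenerani}. Exact smooth solutions include axisymmetric switchbacks \cite{shi} and a recent three-dimensional family with one free function, found by Mallet \cite{mallet}. Huang, Velli, Shi and Ding \cite{huang} sought a \emph{solitary} wave, that is, a solenoidal field with constant strength, open field lines and a uniform far field. Their numerical model meets the conditions on the strength and the far field only approximately. The most general existence theorem comes from micromagnetics, where Sz\'ekelyhidi and Ziener \cite{sz} constructed, on every smoothly bounded domain, a solution of (\ref{constraints}) tangent to the boundary and of class $C^1$ away from finitely many boundary points. Their construction does not prescribe the field lines.

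An ideal plasma, however, cannot change the topology of its field lines. This leads to the question we address: which magnetic fields can be brought to constant strength without reconnection and without forming discontinuities?

Our main result (Eq.~(\ref{main}), Theorem~\ref{thm:vol}) is that on a closed manifold this is possible for every smooth field without zeros, even if the plasma is incompressible. A companion result (Eq.~(\ref{solitary})) gives exact solitary waves in $\R^3$ with arbitrary localized topology.

The proof uses corrugations corrected to high order, a differential right inverse for the linearized equation, and a Nash--Moser iteration. These ideas go back to Nash \cite{nash}, Kuiper \cite{kuiper}, Moser \cite{moser61} and Gromov \cite{gromov}, and were first combined for Eq.~(\ref{constraints}) in \cite{sz}. There the field is changed by curls of unrestricted potentials. Here every change must come from a deformation of space, which requires a different nondegeneracy condition, and preserving volume requires a further, global argument. Topology-preserving convex integration has been used, at H\"older regularity, for steady Euler flows \cite{enciso}.

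We first describe frozen-in deformations in terms of Euler potentials, and then state the main result and explain the ideas behind it. We next construct periodic and solitary waves, and finally determine how fast a solitary wave can decay. The deformation theorems are proved in the appendices.

\section{Frozen-in deformations of magnetic fields}

Let $M$ be a connected oriented three-manifold without boundary, with Riemannian metric $g$ and volume form $\mu$. The main examples are $\R^3$ and the periodic box $\mathbb T^3$. Smooth means $C^\infty$. A solenoidal field $\X$ corresponds to the closed flux form $\omega=i_{\X}\mu$, and $|\omega|=|\X|$.

The ideal induction equation $\partial_t\B=\nabla\times(\mathbf v\times\B)$ says that the flux form is carried by the flow of $\mathbf v$, so that field lines are transported whether or not the flow is compressible \cite{newcomb,kedia}. For a diffeomorphism $\varphi$ we therefore define $\X_\varphi$ by
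\begin{equation}
i_{\X_\varphi}\mu=\varphi^*\omega .
\end{equation}
The map $\varphi$ sends the lines of $\X_\varphi$ to those of $\X$ and preserves all fluxes. If it also preserves volume, it conjugates the flows of the two fields.

Near a point where the field does not vanish, its flux form is $d\alpha\wedge d\beta$ for a pair of Euler potentials, and a deformation amounts to a change of these two functions. Let $Y_1,Y_2$ be the vector fields perpendicular to the field with $Y_1\alpha=Y_2\beta=1$ and $Y_1\beta=Y_2\alpha=0$. Since $|d\alpha\wedge d\beta|^2$ is the Gram determinant of $d\alpha,d\beta$, a variation $(\dot\alpha,\dot\beta)$ gives
\begin{equation}
\frac{d}{dt}\log|d\alpha\wedge d\beta|=Y_1\dot\alpha+Y_2\dot\beta . \label{lin}
\end{equation}
Prescribing the strength is thus one nonlinear equation for two functions. Its resemblance to the isometric embedding problem is summarized in Table~\ref{tab}.

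\begin{table}[ht]
\centering
\begin{tabular}{lcl}
\hline
\textbf{Magnetic field}&&\textbf{Embedding}\\ \hline
prescribed strength $b$&$\leftrightarrow$&prescribed metric\\
$0<|\X|<b$&$\leftrightarrow$&strictly short embedding\\
rippling of field lines&$\leftrightarrow$&corrugation\\
differential right inverse of (\ref{lin})&$\leftrightarrow$&free map\\ \hline
\end{tabular}
\caption{Prescribing the strength of a frozen-in field.}\label{tab}
\end{table}

\section{When can a field be deformed to constant strength?}

The ideas behind the proof are as follows. A frozen-in field becomes stronger when its lines are lengthened, and lines can be lengthened with little displacement by giving them ripples of small wavelength $\ep$. The ripples can be shaped to produce a prescribed gain in strength, up to an error smaller than every power of $\ep$.

To remove this error we invert Eq.~(\ref{lin}). This can be done by a differential operator if the commutators of the two operators $Y_i+\dv Y_i$ span all first-order operators, in which case we call the field \emph{free}. The ripples themselves make the field free. The delicate region is the one where they fade out. There, commutators of high order detect the ripples until they are too weak to disturb the freeness of the original field.

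For the deformation to preserve volume, the time needed to cross the rippled region along each field line must also be restored. The error in this time is small, and it can be transported along the field lines to any open set that meets all of them. We prepare such a set in advance, on which strength and volume can be adjusted independently, and correct the error there.

The outcome is the following. Let $M$ be closed, and let the solenoidal field $\X$ and the function $b$ be smooth. Then
\begin{equation}
0<|\X|<b\quad\Longrightarrow\quad |\X_\varphi|=b\ \text{ for some smooth volume-preserving }\varphi, \label{main}
\end{equation}
and $\varphi$ can be taken isotopic and uniformly close to the identity. By Moser's theorem \cite{moser65} the isotopy can be made volume-preserving, so $\X_\varphi$ is reached from $\X$ by an incompressible ideal motion. Since zeros survive every deformation, \emph{a smooth solenoidal field can be brought to constant nonzero strength if and only if it has no zeros}.

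Apart from its strictness, the inequality $|\X|<b$ is necessary for arbitrarily small deformations. Indeed, if $\x(t)$ is an orbit of $\X$, the curves $\varphi^{-1}(\x(t))$ have speed $b$ and converge uniformly to $\x(t)$ as $\varphi$ tends to the identity. This forces $|\X|\le b$.

We also prove a version for open manifolds, without the volume constraint (Theorem~\ref{thm:flux}). If the deficit $\ell=\log(b/|\X|)$ is positive and bounded, there is a smooth $\varphi$, uniformly close to the identity, with
\begin{equation}
|\X_\varphi|=b,\qquad |\X_\varphi-\X|\le C\sqrt{\ell}\;|\X| \quad\text{at every point}. \label{open}
\end{equation}

\section{Constructing Alfv\'en waves with prescribed field lines}

\subsection{Periodic waves}

After multiplication by a small constant, any smooth nowhere vanishing solenoidal field on $\mathbb T^3$ satisfies (\ref{main}) with $b=1$. Its flow is therefore smoothly conjugate, up to a constant rescaling of time, to that of an exact Alfv\'en wave. Taking $\X$ proportional to $(\partial_yH,-\partial_xH,1)$, for instance, realizes the dynamics of an arbitrary periodic Hamiltonian $H(x,y,z)$, with all of its invariant tori, islands and chaotic regions.

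\subsection{Solitary waves}

Let $\X_0$ be any smooth nowhere vanishing solenoidal field on $\R^3$ that equals $\ez$ outside a compact set. We claim that there is an orientation-preserving diffeomorphism $\varphi$ of $\R^3$ such that $\B=(\X_0)_\varphi$ satisfies
\begin{equation}
|\B|=1,\qquad |\B-\ez|\le \frac{C}{1+r},\qquad r=|\x|. \label{solitary}
\end{equation}
The field $\B(\x-t\ez)$, with velocity $\ez-\B(\x-t\ez)$, is then an exact smooth solitary wave.

To prove this, we first weaken the field by spreading its lines. Choose $0<c<1$ with $\sqrt c\,\sup|\X_0|<1$, and $R$ such that $\X_0=\ez$ for $r\ge\sqrt c\,R$. Let $h(r)<1$ be smooth and nondecreasing, equal to $c$ on $[0,R]$ and to $1-r^{-4}$ for large $r$. Put
\[
G(r)=\frac{2}{r^2}\int_0^r s\,h(s)\,ds,\qquad \Psi(x,y,z)=(\sqrt G\,x,\sqrt G\,y,z).
\]
Then $c\le G\le h$, $G'=2(h-G)/r\ge0$ and $1-G=O(r^{-2})$. In particular $\Psi$ is a diffeomorphism. Let $\X=(\X_0)_\Psi$. For $r\le R$ the map $\Psi$ is linear, and $c\inf|\X_0|\le|\X|\le\sqrt c\,\sup|\X_0|$. For $r\ge R$ the field has flux function $\frac12Gr^2\sin^2\vartheta$ in spherical coordinates, so
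\[
\X=G\cos\vartheta\;\mathbf e_r-h\sin\vartheta\;\mathbf e_\vartheta .
\]
Hence $\ell=-\log|\X|$ is positive and bounded, and both $\ell$ and $\X-\ez$ are $O(r^{-2})$. Eq.~(\ref{open}) with $b=1$ now gives (\ref{solitary}).

\subsection{Switchbacks and knots}

Let $\X_0$ be obtained from $\ez$ by a compactly supported deformation that folds a vertical line, so that $z$ decreases along part of it. The map $\Psi$ preserves $z$, and the last deformation is uniformly small. So every line of $\B$ runs from $z=-\infty$ to $z=+\infty$, while $B_z<0$ on an open set. This switchback meets the requirements of \cite{huang} exactly, with the far field understood as a limit.

To obtain a given link we use a Wilson-type plug \cite{wilson,kuperberg}. Place the link so that it has no vertical tangents, and widen each component horizontally into a thin annulus transverse to $\ez$. Near that component there are then coordinates $(s,\phi,t)$, with $\phi$ periodic, in which $\ez=\partial_t$, $\mu=ds\wedge d\phi\wedge dt$, and the component is $s=t=0$. Replace $\ez$ there by
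\[
\X_0=H_s\,\partial_t-H_t\,\partial_s+f\,\partial_\phi .
\]
Here $H(s,t)$ equals $s$ outside a small closed disc and has a nondegenerate maximum at the origin, and $f(s,t)$ has compact support and is nonzero on that disc. This field is solenoidal and has no zeros, and the component is a closed line surrounded by invariant tori. By (\ref{solitary}), every link type is carried in this way by a solitary wave. Closed lines of an axisymmetric field lie on tori of revolution, so a wave carrying a figure-eight knot, for example, cannot come from an axisymmetric ansatz.

\section{Decay of solitary waves}

A count of flux shows that a perturbation of $\ez$ with constant strength cannot have compact support \cite{shi,huang}. The same count shows that the exponent in (\ref{solitary}) is optimal. For a $C^1$ solenoidal field on $\R^3$ and any $\delta>0$,
\begin{equation}
|\B|=1,\quad |\B-\ez|\le C(1+r)^{-1-\delta}\quad\Longrightarrow\quad\B=\ez .
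\end{equation}
Indeed $1-B_z=\frac12|\B-\ez|^2$, so the missing flux $D(z)=\int(1-B_z)\,dx\,dy$ is finite, and is $O(|z|^{-2\delta})$ for large $|z|$. The flux through the side of a vertical cylinder of radius $\rho$ and fixed height is $O(\rho^{-\delta})$. Letting $\rho\to\infty$ shows that $D$ is constant. Hence $D=0$ and $\B=\ez$.

\section{Summary}

Constant strength places no restriction on the topology or the dynamics of a smooth nowhere vanishing magnetic field on a closed manifold. In particular, topology alone never forces a spherically polarized Alfv\'en wave to have discontinuities. In the whole space, every localized topology without zeros is carried by a smooth solitary wave, and $1/r$ is the optimal power law for its decay.

The waves we construct may have large gradients, as many of the numerical solutions in \cite{squire,mallet} do. We have not estimated the smallest gradients that a given topology requires, nor studied stability.

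\appendix

\section{Corrugations and free fields}\label{appA}

In the appendices, magnetic fields are smooth, solenoidal and nowhere zero, and $\|\cdot\|_k$ is the $C^k$ norm.

Let $g_*=dx^2+dy^2+(dy+dz)^2$. A chart $\x=(x,y,z)$ onto an open cube is \emph{$\eta$-adapted} if
\[
\omega=dx\wedge dy,\qquad e^{-\eta}g_*\le c\,g\le e^{\eta}g_*
\]
for some constant $c>0$. Every point lies in such a chart, for every $\eta>0$. To see this, take a flow box with $\omega=dx\wedge dy$, and an orthonormal coframe at the point with $\omega=|\omega|e^1\wedge e^2$. A linear change preserving $dx\wedge dy$ makes $(dx,dy,dy+dz)=|\omega|^{1/2}(e^1,e^2,e^3)$ at the point, and we shrink the chart.

Let $u=(u^1,u^2)$ have compact support in the cube, with $|Du|\le\frac12$. Put $\alpha=x+u^1$, $\beta=y+u^2$ and $\varphi_u=(\alpha,\beta,z)$. Extended by the identity, $\varphi_u$ is a diffeomorphism isotopic to the identity, and $\varphi_u^*\omega=d\alpha\wedge d\beta$. We write
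\[
\Lambda(\x,Du)=\log\big(|d\alpha\wedge d\beta|/|\omega|\big).
\]
By (\ref{lin}) its linearization is $L_u\dot u=Y_1\dot u^1+Y_2\dot u^2$, where the $Y_i$ are smooth functions of $(\x,Du)$.

For a vector field $Z$, let $\hat Z$ be the operator $Z+\dv Z$. The map $Z\mapsto\hat Z$ preserves commutators. The field with potentials $\alpha,\beta$ is \emph{free} at a point if $\hat Y_1,\hat Y_2$ and their iterated commutators span the four-dimensional space of first-order operators there. This is an open condition on a finite jet.

Freeness is intrinsic. A change of the volume form in the divergence conjugates all the operators by one function. A change of potentials is locally an area-preserving map of the $(\alpha,\beta)$ plane. It replaces $Y_i$ by $\sum_jJ_i^jY_j$ with $J$ invertible and $\sum_jY_jJ^j_i=0$. Hence it replaces $\hat Y_i$ by $\sum_jJ_i^j\hat Y_j$, which does not change the span of the commutators.

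We use the coordinate divergence. Let $Z_I$ run over the commutators of $Y_1,Y_2$ of lengths $1,\dots,r$. Let $v_I\in\R^4$ be the coefficient vector of $\hat Z_I$, and put $\Delta_r[u]=\det\sum_Iv_Iv_I^T$. This depends on the derivatives of $u$ up to order $r+1$ and is nondecreasing in $r$. Freeness means that $\Delta_r[u]>0$ for some $r$. The next lemma is an instance of Gromov's algebraic inversion \cite[\S2.3.8]{gromov}.

\begin{lemma}\label{lem:inverse}
Where $\Delta_r[u]>0$ there is a differential operator $R_u$ of order at most $r-1$ with $L_uR_uf=f$. Its coefficients are $\Delta_r[u]^{-r}$ times polynomials in $D^2u,\dots,D^{2r}u$, with coefficients smooth in $(\x,Du)$.
\end{lemma}

\begin{proof}
Inverting $\sum v_Iv_I^T$ gives functions $c_I$ with $\sum c_I\hat Z_I=-1$. The formal adjoint of $\hat Z_I$ is $-Z_I$, so $\sum Z_I(c_If)=f$. Expanding the commutators gives $Z_I=Y_1P_I^1+Y_2P_I^2$, where the $P^i_I$ are polynomials in $Y_1,Y_2$ of degree at most $r-1$. Take $(R_uf)^i=\sum_IP_I^i(c_If)$.
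\end{proof}

A smooth function $a\ge0$ is \emph{admissible} if each of its derivatives is locally $O(a^t)$ for every $0<t<1$. Positive smooth functions are admissible, and so is $\exp(-1/s)$ for any smooth $s\ge0$. Products of admissible functions are admissible.

Fix an admissible $a$ with compact support in the cube. Let $\J_m$ consist of the smooth functions of $(\x,\theta,\ep)$, with $\theta\in\R/2\pi\mathbb Z$ and $\ep\ge0$ small, whose derivatives of all orders $\ge0$ are $O(a^t)$ for every $0<t<m$. These spaces are closed under differentiation and under multiplication by smooth functions. Moreover $\J_1\J_1\subset\J_2$ and $a^{-1}\J_2\subset\J_1$, where quotients are extended by zero. Averages in $\theta$ are written $\langle\cdot\rangle$.

\begin{lemma}\label{lem:formal}
There are universal constants $\eta_0,\delta_0,C_0>0$ with the following property. If the chart is $\eta_0$-adapted and $a\le\delta_0$, there is $U$ with components in $\J_1$ such that $u_\ep(\x)=\ep U(\x,z/\ep,\ep)$ satisfies
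\[
|Du_\ep|\le C_0a+O(\ep),\qquad \|\Lambda(\x,Du_\ep)-a^2\|_k=O(\ep^n)\quad\text{for all }k,n .
\]
\end{lemma}

\begin{proof}
We have $Du_\ep=\partial_\theta U\otimes dz+\ep D_{\x}U$. Identify $p\in\R^2$ with the vector $p^1Y_1+p^2Y_2$, taken at $u=0$. When $Du=p\otimes dz$, the new flux form is $\omega+dz\wedge i_p\omega$, so
\[
e^{2\Lambda(\x,p\otimes dz)}=(1+dz(p))^2+\rho^2|p|^2,\qquad \rho=|dz(\X)|/|\X| .
\]
In the plane perpendicular to $\X$ choose orthogonal vectors $\mathbf n,\mathbf e$ with $dz(\mathbf n)=0$, $\rho|\mathbf n|=1$ and $dz(\mathbf e)=1$. For the metric $g_*$ they are $\partial_x$ and $\partial_z-\partial_y$. With $p=sS\cos\theta\,\mathbf n+s^2T\mathbf e$, the equation $\Lambda=s^2$ becomes
\[
2T+s^2(1+\rho^2|\mathbf e|^2)T^2+S^2\cos^2\theta=(e^{2s^2}-1)/s^2 .
\]
For small $s$ this determines $T$ analytically in $(\theta,S,s)$, with $T=1-\frac12S^2\cos^2\theta$ at $s=0$. By the implicit function theorem, the condition $\langle T\rangle=0$ then determines $S=S(\x,s)$ with $S(\x,0)=2$. We obtain a profile $p(\x,\theta,s)$, analytic in $\theta$, with
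\begin{equation}
\Lambda(\x,p\otimes dz)=s^2,\qquad\langle p\rangle=0,\qquad p=2s\cos\theta\,\mathbf n+O(s^2). \label{profile}
\end{equation}
It depends on $\x$ only through the matrix $c\,g_{ij}(\x)$, which lies in a fixed compact set. So the range of $s$ and the constants are universal. We take $\delta_0$ small enough that $C_0\delta_0$ is small.

We now solve for a formal series $U=\sum\ep^nU_n(\x,\theta)$ with $U_n\in\J_1$ and $\langle U_n\rangle=0$, starting from $\partial_\theta U_0=p(\x,\theta,a(\x))$. Let $\Lambda'$ denote the derivative in the matrix argument, and put $\mathcal L(v)=\Lambda'(\x,p\otimes dz)(v\otimes dz)$. At order $\ep^n$, $n\ge1$, the equation is
\[
\mathcal L(\partial_\theta U_n)=f,\qquad f\in-\Lambda'(\x,0)D_{\x}U_{n-1}+\J_2,
\]
because all the other terms contain at least two factors from $\J_1$. Thus $f\in\J_1$ and $\langle f\rangle\in\J_2$. Differentiating (\ref{profile}) in $s$ gives $\mathcal L(\partial_sp)=2a$ and $\langle\partial_sp\rangle=0$. Also $W=\mathcal L(\mathbf e)$ lies in $1+\J_1$, and $W\ge\frac12$ if $\delta_0$ is small. Hence $\langle f/W\rangle\in\J_2$, and
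\[
v=c_n\,\partial_sp+\frac{f-2ac_n}{W}\,\mathbf e,\qquad c_n=\frac{\langle f/W\rangle}{2a\langle1/W\rangle},
\]
lies in $\J_1$, has mean zero, and solves $\mathcal L(v)=f$. Let $U_n$ be its primitive of mean zero.

Borel's lemma, applied with the countably many seminorms of $\J_1$, gives $U\in\J_1$ with this Taylor series in $\ep$. The error is a smooth function of $(\x,\theta,\ep)$ that is flat at $\ep=0$. It therefore remains $O(\ep^n)$ in every $C^k$ norm after setting $\theta=z/\ep$.
\end{proof}

\begin{lemma}\label{lem:free}
The universal constants $\eta_0,\delta_0$ can be chosen so that the following also holds. Let $K$ be a compact subset of the cube, and suppose that $\X$ is free at every point of $K$ where $a=0$. Then there are $r,m$ such that $\Delta_r[u_\ep]\ge\ep^m$ on $K$ for all small $\ep$.
\end{lemma}

\begin{proof}
The plane of $Y_1,Y_2$ is close to that of $\partial_x,\partial_y-\partial_z$. So there are unique combinations of $\hat Y_1,\hat Y_2$, with coefficients smooth in $(\x,Du)$, of the form
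\[
\mathcal D=\partial_x+f_0\partial_y+h_0,\qquad \mathcal D'=\partial_z+f'\partial_y+h' .
\]
For $j\ge1$ write $\mathcal C_j=(\operatorname{ad}\mathcal D')^j\mathcal D=f_j\partial_y+h_j$. Put $F_j=\ep^jf_j$ and $G_j=\ep^{j+1}h_j$ for $j\ge0$.

The quantities $f_0,f',\ep h_0,\ep h'$ are smooth functions of $(\x,\theta,\ep)$, evaluated at $\theta=z/\ep$. They differ from their values for $u=0$ by elements of $\J_1$. On such functions, differentiation in $z$ acts as $\ep^{-1}\partial_\theta+\partial_z$. By induction, $F_j,G_j$ have the same two properties, and at $\ep=0$ they equal $\partial_\theta^jF$ and $\partial_\theta^jG$, where $F=F_0|_{\ep=0}$ and $G=G_0|_{\ep=0}$. For $u=0$ they are $O(\ep^j)$. Therefore, for $j\ge1$ and every $0<t<1$,
\begin{equation}
F_j=\partial_\theta^jF+O(\ep a^t+\ep^j),\qquad G_j=\partial_\theta^jG+O(\ep a^t+\ep^j). \label{FG}
\end{equation}

Here $F$ is a smooth function of the metric coefficients and of $p$, and $G$ is linear in $\partial_\theta p$ with coefficients of the same kind. By (\ref{profile}),
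\[
F=F^0(\x)+c_1a\cos\theta+O(a^2),\qquad G=c_2a\sin\theta+O(a^2),
\]
with universal bounds on each $\theta$-derivative of the remainders. The numbers $c_1,c_2$ depend continuously on $c\,g_{ij}(\x)$. For the metric $g_*$ and $p=(p^1,0)$,
\[
Y_1=\frac{\partial_x+p^1\partial_z}{1+(p^1)^2},\qquad Y_2=\partial_y+\frac{p^1\partial_x-\partial_z}{1+(p^1)^2}.
\]
To first order, $\mathcal D=\hat Y_1+p^1\hat Y_2$, so $F=p^1$ and $G=\partial_\theta p^1$. This gives $c_1=2$ and $c_2=-2$. Fix $\eta_0$ so that $|c_1c_2|\ge3$.

Let $j\ge2$, and take $t=1-1/(2j)$ in (\ref{FG}). Uniformly on the set $a\ge\ep^{j-1}$,
\[
\mathcal W_j:=F_jG_{j+1}-F_{j+1}G_j=a^2\big(c_1c_2+O_j(a)+O(\ep^{1/2})\big),
\]
where the constant in $O_j$ depends only on $j$. Fix $\delta_0$ so that the term $O_2(a)$ is at most $1$ in size.

By compactness there is $r_0$ such that $\Delta_{r_0}[0]$ has a positive lower bound on the part of $K$ where $a$ is small. Take $j=2r_0+3$. For small $\ep$ there are three cases.
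\begin{enumerate}
\item Where $a\ge\ep$, we have $|\mathcal W_2|\ge a^2\ge\ep^2$.
\item Where $\ep^{j-1}\le a\le\ep$, the term $O_j(a)$ is small, and $|\mathcal W_j|\ge a^2\ge\ep^{2j-2}$.
\item Where $a\le\ep^{j-1}$, the derivatives of $u_\ep$ up to order $r_0+1$ are $O(\ep^{-r_0}a^{1/2})=O(\ep)$. So $\Delta_{r_0}[u_\ep]$ is bounded below on this part of $K$.
\end{enumerate}
The operators $\mathcal D,\mathcal D',\mathcal C_i,\mathcal C_{i+1}$ have determinant $\pm\ep^{-2i-2}\mathcal W_i$. For $i=2,j$ they are combinations of the $\hat Z_I$ of length at most $r=j+2$, with coefficients bounded by a fixed power of $1/\ep$. The Cauchy--Binet formula gives the claim in the first two cases.
\end{proof}

\section{Deformation to a prescribed strength}\label{appB}

We need a version of the Nash--Moser iteration with an explicit threshold and control of supports. The scheme is Moser's \cite{moser61}.

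\begin{lemma}\label{lem:nm}
Let $K\subset\R^3$ and $K_0\subset\operatorname{int}K$ be compact, and let $d,A\ge1$. Suppose that for smooth vector-valued $v$, supported in $\operatorname{int}K$ with $\|v\|_d\le1/A$, we are given smooth $\Phi(v),w(v)$ supported in $K_0\cup\supp v$. Suppose that $\Phi$ is continuous from $C^d$ to $C^0$, and that for all such $v$ and $v+h$,
\begin{align}
\|w(v)\|_k&\le A_k(1+\|v\|_{k+d})\quad\text{for all }k,\ \text{ with }A_{9d+10}\le A,\label{nma}\\
\|w(v)\|_0&\le A\|\Phi(v)\|_{d-1},\label{nmb}\\
\|\Phi(v+h)\|_{d-1}&\le A\big(\|h-w(v)\|_d+\|h\|_d^2\big).\label{nmc}
\end{align}
There is $C=C(d,K,K_0)$ such that, if $N\ge CA^3$ and $\|\Phi(0)\|_{d-1}\le N^{-4d-4}$, then $\Phi(v)=0$ for some smooth $v$ supported in $\operatorname{int}K$ with $\|v\|_d\le1/N$.
\end{lemma}

\begin{proof}
Put $s=9d+10$. Let $S_N$ be mollification at scale $1/N$, by a kernel supported in the unit ball whose moments of orders $1,\dots,s$ vanish. Then $\|S_Nw\|_{k+d}\le C_kN^d\|w\|_k$ and $\|w-S_Nw\|_d\le CN^{d-s}\|w\|_s$. Define
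\[
N_n=N^{(3/2)^n},\qquad v_0=0,\qquad h_n=S_{N_n}w(v_n),\qquad v_{n+1}=v_n+h_n .
\]
The supports stay within distance $\sum1/N_n$ of $K_0$. By (\ref{nma}), step $n$ multiplies $1+\|v_n\|_{k+d}$ by at most $(1+C_kA_k)N_n^d$. Since $\prod_{i<n}N_i\le N_n^2$,
\begin{equation}
1+\|v_n\|_{k+d}\le C_k'N_n^{2d+2},\qquad\text{with }C_s'=1. \label{high}
\end{equation}
Assume inductively that $\|\Phi(v_n)\|_{d-1}\le N_n^{-4d-4}$. By (\ref{nmb}), $\|h_n\|_d\le CAN_n^{-3d-4}$, so $\|v_{n+1}\|_d\le1/N$. By (\ref{nma}), (\ref{nmc}) and (\ref{high}),
\[
\|\Phi(v_{n+1})\|_{d-1}\le CA^2N_n^{3d+2-s}+CA^3N_n^{-6d-8}\le N_n^{-6d-6}=N_{n+1}^{-4d-4}.
\]
This closes the induction. Finally $\|h_n\|_0\le N_n^{-1}$, while $\|h_n\|_k\le C_k''N_n^{2d+2}$ for every $k$. By interpolation $\sum h_n$ converges in every $C^k$ norm, and its sum is the required $v$.
\end{proof}

\begin{lemma}\label{lem:step}
In the setting of Lemmas \ref{lem:formal} and \ref{lem:free}, suppose that $\X$ is free. Fix an integer $k$ and a compact neighborhood $K$ of $\supp a$ in the cube. For small $\ep$ there is a smooth $u$ supported in $K$, with $\|u-u_\ep\|_{k+1}\le\ep^2$, such that $\varphi=\varphi_u$ satisfies $|\X_\varphi|=e^{a^2}|\X|$ and $\X_\varphi$ is free. Moreover
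\begin{equation}
\varphi_*\mu=\mu+d\tau\wedge\omega+\nu,\qquad \|\tau\|_0+\|\nu\|_k\to0 \label{V}
\end{equation}
as $\ep\to0$, for a smooth function $\tau$ and a smooth $3$-form $\nu$ with compact support in the cube. Property (\ref{V}) also holds for $u=u_\ep$, without the freeness assumption.
\end{lemma}

\begin{proof}
Take $r,m$ from Lemma~\ref{lem:free}, and $d\ge\max(2r,k+1)$. Put
\[
\Phi(v)=\Lambda(\x,Du_\ep+Dv)-a^2,\qquad w(v)=-R_{u_\ep+v}\Phi(v).
\]
If $\|v\|_d$ is at most a large enough power of $\ep$, then $\Delta_r[u_\ep+v]\ge\ep^m/2$ on $K$. By Lemma~\ref{lem:inverse}, $w(v)$ is then a smooth function of $\x$ and the $d$-jet of $v$, and each derivative of this function is bounded by a power of $1/\ep$. The chain rule and interpolation give (\ref{nma}), and (\ref{nmb}) is immediate. Since $\Phi(v)+L_{u_\ep+v}h=L_{u_\ep+v}(h-w(v))$, Taylor's formula gives (\ref{nmc}). We can take $A$ to be a fixed power of $1/\ep$, whereas $\Phi(0)$ is smaller than every power of $\ep$. So Lemma~\ref{lem:nm} gives $u=u_\ep+v$. The new field is free on $K$ and unchanged elsewhere.

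The map $\varphi$ preserves each plane $z=\text{const}$. Derivatives in $x,y$ do not act on $z/\ep$, so on each plane $\varphi$ is $O(\ep)$-close to the identity in $C^{k+1}$. Hence $\varphi_*\mu-\mu=F\,dx\wedge dy\wedge dz$, where $F$ and its $(x,y)$-derivatives up to order $k$ are $O(\ep)$. Let $\bar F(x,y)=\int F\,dz$, and let $\zeta(z)$ be a fixed bump function of integral one. Then (\ref{V}) holds with
\[
\nu=\bar F\zeta\,dx\wedge dy\wedge dz,\qquad \tau=\int_{-\infty}^z(F-\bar F\zeta)\,dz . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stage}
There are universal constants $0<\delta_1\le\delta_0$ and $C$ with the following property. Let $\X$ be free on $M$, let $a\le\delta_1$ be admissible on $M$, and let $\delta$ be a positive continuous function. There is a diffeomorphism $\varphi$, isotopic to the identity and supported in any given neighborhood of $\supp a$, such that $\X_\varphi$ is free and
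\[
|\X_\varphi|=e^{a^2}|\X|,\qquad \operatorname{dist}(\varphi(\x),\x)<\delta(\x),\qquad|\X_\varphi-\X|\le(Ca+\delta)|\X| .
\]
If $M$ is closed, (\ref{V}) can also be arranged for any given $k$.
\end{lemma}

\begin{proof}
Take a locally finite cover by $\eta_0/2$-adapted charts, and a sufficiently fine triangulation. The open vertex stars $V_i$ of its barycentric subdivision form a locally finite cover, and each has compact closure in one chart. Sorting the vertices by the dimension of the simplex they subdivide splits this cover into four families of pairwise disjoint sets. Choose $\chi_i=\exp(-1/s_i)$ with compact support in $V_i$ and with no common zero, and put
\[
a_i=a\chi_i\Big/\Big(\sum_j\chi_j^2\Big)^{1/2}.
\]
These functions are admissible, and $\sum a_i^2=a^2$.

Apply Lemma~\ref{lem:step} to all the $a_i$ of the first family, each with its own small $\ep$. The resulting map $\varphi_1$ satisfies $e^{-C'\delta_1}g\le\varphi_1^*g\le e^{C'\delta_1}g$ with $C'$ universal. The charts composed with $\varphi_1$ are therefore $(\eta_0/2+C'\delta_1)$-adapted for $\varphi_1^*\omega$. Their domains still contain the sets $\overline V_i$ if the displacements are small. Provided $3C'\delta_1<\eta_0/2$, we can treat the other three families in turn, and we set $\varphi=\varphi_1\varphi_2\varphi_3\varphi_4$. Each step changes the field by at most a universal multiple of $|Du|\,|\X|$. This gives the estimates, since by local finiteness each $\ep$ is subject to only finitely many conditions.

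For (\ref{V}), note that
\begin{equation}
(\varphi_1\varphi_2)_*\mu=\mu+d(\tau_1+\tau_2\circ\varphi_1^{-1})\wedge\omega+\nu_1+\varphi_{1*}\nu_2, \label{compose}
\end{equation}
and that $\varphi_1$ is fixed before $\varphi_2$ is chosen. The same applies to $\varphi_3$ and $\varphi_4$.
\end{proof}

\begin{theorem}\label{thm:flux}
Let $\X$ be a smooth nowhere vanishing solenoidal field on $M$, and let $b$ be a smooth function such that $\ell=\log(b/|\X|)$ is positive and bounded. For every positive continuous function $\delta$ there is a smooth diffeomorphism $\varphi$, isotopic to the identity, with
\[
|\X_\varphi|=b,\qquad\operatorname{dist}(\varphi(\x),\x)<\delta(\x),\qquad|\X_\varphi-\X|\le C\sqrt\ell\,|\X| ,
\]
where $C$ depends only on $\sup\ell$.
\end{theorem}

\begin{proof}
Choose $n\ge2$ with $\sup\ell\le n\delta_1^2$. We first make the field free. Run the construction of Lemma~\ref{lem:stage} with $a=(\ell/n)^{1/2}$, but use the uncorrected functions $u_\ep$ of Lemma~\ref{lem:formal}, which need no freeness. Choose compact sets $K_i\subset\{\chi_i>0\}$ covering $M$. By Lemma~\ref{lem:free} and induction, after each family the field is free on all the $K_i$ treated so far. At the end it is free on $M$. If the $\ep$'s are small, its deficit $\ell'$ satisfies $0<\ell'<\ell$.

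Now apply Lemma~\ref{lem:stage} $n$ times with $a=(\ell'/n)^{1/2}$. In all $n+1$ stages take the tolerances smaller than $\sqrt\ell$, and small enough to give the bound on the total displacement. The final strength is $b$, and each stage changes the field by at most $Ce^{\sup\ell}\sqrt\ell\,|\X|$.
\end{proof}

\section{Incompressible deformations}\label{appC}

From now on $M$ is closed. Let $\mathcal F_t$ be the flow of $\X$. Call $\varphi$ \emph{balanced} if $\varphi_*\mu=\mu+d\tau\wedge\omega$ for some smooth $\tau$. By (\ref{compose}), successive balanced deformations compose to a balanced one.

It is enough to find a balanced deformation, because we can then slide along the field lines. The map $\psi(\x)=\mathcal F_{\tau(\x)}(\x)$ satisfies
\[
\psi^*\omega=\omega,\qquad\psi^*\mu=(1+\X\tau)\mu=\varphi_*\mu .
\]
In particular $1+\X\tau>0$. Replacing $\tau$ by $t\tau$, $0\le t\le1$, joins $\psi$ to the identity through local diffeomorphisms of degree one, which are diffeomorphisms. Thus $\psi\varphi$ preserves volume, and $\X_{\psi\varphi}=\X_\varphi$.

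The next lemma transports the remainder $\nu$ in (\ref{V}) along the field lines.

\begin{lemma}\label{lem:transport}
Let $O$ be an open set meeting every line of $\X$. There is a compact set $K_0\subset O$ such that every smooth $3$-form $\nu$ of integral zero can be written as $\nu=d\tau\wedge\omega+d\Xi$, with $\supp\Xi\subset K_0$ and $\|\tau\|_k+\|\Xi\|_k\le C_k\|\nu\|_k$ for all $k$.
\end{lemma}

\begin{proof}
Finitely many of the sets $\mathcal F_{-t_i}(O)$ cover $M$. Let $\chi_i$ be a subordinate partition of unity. By Hodge theory $\nu=d\Xi_0$ with $\|\Xi_0\|_k\le C_k\|\nu\|_k$. Take $\Xi=\sum_i(\mathcal F_{t_i})_*(\chi_i\Xi_0)$, and apply to each $d(\chi_i\Xi_0)=F\mu$ the identity
\[
F\mu-(\mathcal F_t)_*(F\mu)=d\Big(\int_0^tF\circ\mathcal F_{-s}\,ds\Big)\wedge\omega . \qedhere
\]
\end{proof}

To cancel $d\Xi$ without changing the strength, we need a second nondegeneracy condition. Given potentials $\alpha,\beta$ and a volume form $\tilde\mu$, choose $\gamma$ locally with $\tilde\mu=d\alpha\wedge d\beta\wedge d\gamma$. In the coordinates $(\alpha,\beta,\gamma)$ we have $Y_i=\partial_i-m_i\partial_3$ for $i=1,2$. A prime will denote $\partial_3$. Neither $\partial_3$ nor $m'$ depends on the choice of $\gamma$, since $[Y_i,\partial_3]=m_i'\partial_3$. Where $m'\ne0$, put
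\[
Z=m_2'Y_1-m_1'Y_2,\qquad T=\frac{m_1'Y_1+m_2'Y_2}{|m'|^2},\qquad Q=\partial_3\circ(1-T).
\]
The operators $Q_j=(\operatorname{ad}Z)^jQ$ have order at most two and annihilate constants. We call a point \emph{strongly free} if $m'\ne0$ there and the operators
\[
P\circ Z\quad(\operatorname{ord}P\le2),\qquad P\circ Q_j\quad(\operatorname{ord}P\le1,\ 0\le j\le4)
\]
span, at that point, all operators of order at most three that annihilate constants. This is an open condition on a jet of fixed order of $(g,\alpha,\beta,\tilde\mu)$. Unless stated otherwise, $\tilde\mu=\mu$.

\begin{lemma}\label{lem:control}
Let $O$ be an open set of strongly free points in a cubical chart with $\omega=d\alpha_0\wedge d\beta_0$, and let $K_0\subset O$ be compact. There are a compact set $K\subset O$ and an integer $k$ with the following property. For every smooth $2$-form $\Xi$ supported in $K_0$ with $\|\Xi\|_k$ small, there is a diffeomorphism $\psi$ supported in $K$ such that
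\[
\psi_*\mu=\mu-d\Xi,\qquad|\psi^*\omega|=|\omega| .
\]
It tends to the identity in $C^1$ as $\|\Xi\|_k\to0$.
\end{lemma}

\begin{proof}
We first solve the linear problem at an arbitrary strongly free triple $(\alpha,\beta,\gamma)$, working in these coordinates. For a vector field $\xi$ put $L\xi=Y_1\xi^1+Y_2\xi^2$. Set $m_3=1$, and for functions $\Pi,\chi$ define a $1$-form $E$ by $E_i=\partial_i\Pi-\partial_3(m_i\chi)$. For compactly supported $\xi$, integration by parts gives
\begin{equation}
\int E(\xi)=-\int\big(\chi\,L\xi+(\Pi-\chi)\dv\xi\big). \label{adjoint}
\end{equation}
Directly from the definitions,
\[
Z\Pi=E(Z),\qquad \chi=T\Pi-E(T),\qquad Q\Pi=E_3-\partial_3\big(E(T)\big).
\]
By strong freeness, $T$ lies in the left ideal generated by $Z$ and $Q$. As in Lemma~\ref{lem:inverse}, inverting a Gram matrix makes the coefficients smooth functions of a finite jet. Hence $\chi=\mathcal PE$ for a differential operator $\mathcal P$, identically in $\Pi,\chi$. By (\ref{adjoint}), the operator $S=-\mathcal P^*$ satisfies $LSf=f$ and $\dv Sf=0$.

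Moreover $S=\operatorname{curl}\circ S_1$ for a differential operator $S_1$. To see this, write $Sf=\sum\partial^{I}(c_If)$, and form the vector polynomial $s(\mathbf k)=\sum\mathbf k^Ic_I$. The identity $\dv S=0$ says that $\mathbf k\cdot s=0$. The homogeneous part of degree $n$ is then $s_n=-\mathbf k\times(\nabla_{\mathbf k}\times s_n)/(n+1)$, which defines $S_1$.

Now integrate along the field lines of the cube to find $\gamma_0$ with $d\alpha_0\wedge d\beta_0\wedge d\gamma_0=\mu-d\Xi$. Let $K\subset O$ be a compact neighborhood of $K_0$. We seek a triple $(\alpha,\beta,\gamma)$ equal to $(\alpha_0,\beta_0,\gamma_0)$ outside $K$, and a $1$-form $\sigma$ supported in $K$, such that
\begin{equation}
\log|d\alpha\wedge d\beta|=\log|\omega|,\qquad \gamma\,d\alpha\wedge d\beta+d\sigma=\gamma_0\,\omega+\Xi . \label{system}
\end{equation}
With $\xi=(\dot\alpha,\dot\beta,\dot\gamma)$, the linearization of the left sides is
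\[
\Big(L\xi,\ \ i_\xi\tilde\mu+d\big(\dot\sigma+\gamma\dot\alpha\,d\beta-\gamma\dot\beta\,d\alpha\big)\Big).
\]
To make it equal to a given pair $(f,i_{\xi_0}\tilde\mu)$, take $\xi=\xi_0+S(f-L\xi_0)$, and use $S_1$ to choose $\dot\sigma$ so that the exact terms cancel. This is a differential right inverse, whose coefficients are smooth in a finite jet of the triple.

Let $v$ be the perturbation of $(\alpha_0,\beta_0,\gamma_0,0)$, let $\Phi(v)$ be the error in (\ref{system}), and let $w(v)$ be this right inverse applied to $-\Phi(v)$. As in Lemma~\ref{lem:step}, the estimates (\ref{nma})--(\ref{nmc}) hold. Now $d$ and $A$ are independent of $\Xi$, as long as $\|\Xi\|_k$ is small for a large fixed $k$. Since $\Phi(0)=(0,-\Xi)$, Lemma~\ref{lem:nm} gives a smooth solution with $\|v\|_d\to0$ as $\|\Xi\|_k\to0$. Differentiating the second equation of (\ref{system}) gives $d\alpha\wedge d\beta\wedge d\gamma=\mu$. So $\psi=(\alpha_0,\beta_0,\gamma_0)^{-1}\circ(\alpha,\beta,\gamma)$ has the required properties.
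\end{proof}

\begin{lemma}\label{lem:strong}
In Lemma~\ref{lem:step}, take $k$ large and let $K'\subset\{a>0\}$ be compact. For small $\ep$, every line of $\X_\varphi$ through $\varphi^{-1}(K')$ contains a strongly free point within distance $O(\ep)$ of $K'$.
\end{lemma}

\begin{proof}
Magnify the coordinates and the potentials by $1/\ep$ about a point $\x_0\in K'$. This multiplies $Z$ and $Q$ by constants, as does a constant rescaling of $g$ or $\mu$. As $\ep\to0$ we obtain, with as many derivatives as needed and uniformly in $\x_0$, a constant metric and the plane wave
\[
\alpha=x+U_0^1(\x_0,\theta),\qquad\beta=y+U_0^2(\x_0,\theta),\qquad\gamma=\theta .
\]
A field line passes through all phases $\theta$ within a distance $O(\ep)$. By openness and compactness, it suffices to show that each of these plane waves is strongly free at some phase.

For the plane wave, $m_i=g(\partial_3,\partial_i)/g(\partial_3,\partial_3)$ depends only on $\theta$. The vector $\partial_3=\partial_z-p^1\partial_x-p^2\partial_y$ has constant length by (\ref{profile}), and its component normal to the planes $z=\text{const}$ is constant. So $m=(m_1,m_2)$ moves on an ellipse centered at the origin. It stays close to $(0,1)$, and it is not constant because $a(\x_0)>0$. Up to a fixed linear map, therefore,
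\[
m=(\cos\Theta,\sin\Theta),
\]
where $\Theta(\theta)$ is analytic and periodic, and $0<\max\Theta-\min\Theta<\pi$.

Where $\Theta'\neq0$, let $\lambda_1,\lambda_2$ be the basis dual to $m,m'$, and write $\mathbf k=(\partial_1,\partial_2)$. Then $Z$ is a nonzero multiple of $\partial_3-\lambda_1\cdot\mathbf k$. Modulo left multiples of $Z$, every operator reduces to a polynomial in $\mathbf k$ without increase of order. In particular $T$ reduces to $\lambda_2\cdot\mathbf k$, and $Q$ to
\[
q=(\lambda_1-\lambda_2')\cdot\mathbf k-(\lambda_1\cdot\mathbf k)(\lambda_2\cdot\mathbf k).
\]
Commuting with $Z$ differentiates $q$ in $\theta$, up to a nonzero factor. So the reductions of $Q_0,\dots,Q_4$ have the same span as $q,q',\dots,q^{(4)}$. The function $q$ is meromorphic in $\theta$, with values in a five-dimensional space. At a generic phase this span is therefore the span $\mathcal V$ of all the values of $q$.

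After the corresponding linear change of $\mathbf k$, put
\[
k_\parallel=k_1\cos\Theta+k_2\sin\Theta,\qquad k_\perp=-k_1\sin\Theta+k_2\cos\Theta .
\]
Then $\lambda_1\cdot\mathbf k=k_\parallel$ and $\lambda_2\cdot\mathbf k=k_\perp/\Theta'$, so
\[
\Theta'q=2\Theta'k_\parallel+\frac{\Theta''}{\Theta'}\,k_\perp-k_\parallel k_\perp .
\]
The residues at a maximum and at a minimum of $\Theta$ are two independent linear forms, and they lie in $\mathcal V$. Hence $\mathcal V$ contains $k_1,k_2$, and then all the forms $k_\parallel k_\perp$. These span $k_1k_2$ and $k_1^2-k_2^2$. It follows that $\mathcal V+k_1\mathcal V+k_2\mathcal V$ contains every polynomial of degree at most three without constant term. This is strong freeness.
\end{proof}

We can now prove Eq.~(\ref{main}).

\begin{theorem}\label{thm:vol}
Let $M$ be a closed connected oriented Riemannian three-manifold, $\X$ a smooth solenoidal field, and $b$ a smooth function with $0<|\X|<b$. For every $\delta>0$ there is a smooth volume-preserving diffeomorphism $\varphi$, isotopic to the identity and moving each point by less than $\delta$, such that $|\X_\varphi|=b$.
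\end{theorem}

\begin{proof}
We construct a balanced deformation in three steps. In each step, the displacement and the function $\tau$ can be made as uniformly small as we wish.

\emph{Step 1: coming close to the strength $b$.} Choose a constant $c$ with $0<c<\min(\min\ell,\delta_1^2/4)$, and follow the proof of Theorem~\ref{thm:flux} with target strength $be^{-c}$. After each family of disjoint corrugations, insert the following correction.

The family is supported in finitely many disjoint compact subsets of flow boxes, fixed before the $\ep$'s are chosen. No field line stays in these sets, so their complement meets every line. By (\ref{V}) and Lemma~\ref{lem:transport},
\begin{equation}
\varphi_*\mu=\mu+d\tau\wedge\omega+d\Xi, \label{defect}
\end{equation}
where $\Xi$ is supported in a fixed compact subset of the complement, and is as small as we wish in any given $C^k$ norm. Moser's argument \cite{moser65}, applied to the path $\mu-t\,d\Xi$, gives $\psi$ supported in $\supp\Xi$ with $\psi_*\mu=\mu-d\Xi$. Then $\varphi\psi$ is balanced.

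The map $\psi$ is $C^{k-1}$-close to the identity, and it acts where the field does not depend on these $\ep$'s. It therefore preserves the freeness already obtained, and changes the strength and the charts arbitrarily little. We end with a free field whose deficit relative to $b$, again called $\ell$, satisfies $0<\ell<\delta_1^2/2$.

\emph{Step 2: preparing a strongly free set.} Cover $M$ by finitely many round coordinate balls $D_j$, each with closure inside an $\eta_0$-adapted chart of the current field. The open sets $V_j=D_j\setminus\bigcup_{i<j}\overline D_i$ are disjoint. A field line is straight in each chart, so it meets $\bigcup\partial D_j$ at only countably many times, and hence it enters $\bigcup V_j$. By compactness of $M$, some compact set $K'\subset\bigcup V_j$ meets every line.

Choose $\zeta$ with compact support in $\bigcup V_j$, equal to $1$ on an open neighborhood $\Omega$ of $K'$, such that both $\zeta$ and $\sqrt{1-\zeta^2}$ are admissible. For example, take $\zeta=\chi_1/(\chi_1^2+\chi_2^2)^{1/2}$ with suitable $\chi_i=\exp(-1/s_i)$. Apply Lemma~\ref{lem:step} in each $V_j$ with $a=\zeta\sqrt\ell$, and balance the result away from $\supp\zeta$, as in Step 1.

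The new field is free, and has strength exactly $b$ on $\Omega$. By Lemma~\ref{lem:strong}, there is an open set $O\subset\Omega$ of strongly free points that meets every line. The remaining deficit $\ell'$ equals $(1-\zeta^2)\ell$ near $\supp\zeta$ and is positive elsewhere. Thus $\sqrt{\ell'}$ is admissible, vanishes on $\Omega$, and is at most $\delta_1$.

\emph{Step 3: reaching the strength $b$.} For the field of Step 2 and the set $O$, take $K_0$ from Lemma~\ref{lem:transport}. Apply Lemma~\ref{lem:control} to each $K_0\cap V_j\subset O\cap V_j$. Let $K$ be the union of the resulting disjoint compact sets, and $k$ the largest of the resulting integers.

Now apply Lemma~\ref{lem:stage} with $a=\sqrt{\ell'}$, with $\varphi$ supported away from $K$. The strength becomes $b$ everywhere, and (\ref{defect}) holds with $\supp\Xi\subset K_0$ and $\|\Xi\|_k$ as small as we wish. Lemma~\ref{lem:control} gives $\psi$, supported in $K$, which preserves the strength and satisfies $\psi_*\mu=\mu-d\Xi$. Since the supports are disjoint, $\varphi\psi$ is balanced and produces the strength $b$.

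The composition of the three steps is balanced, with $\tau$ uniformly small. Sliding along the lines of the original field makes it volume-preserving without changing the resulting field, which completes the proof.
\end{proof}

\end{document}
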